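\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,euscript}
\usepackage[colorlinks=true,linktocpage=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\sph}{{\mathbb S}}
\newcommand{\Ss}{{\EuScript S}}
\newcommand{\Tt}{{\EuScript T}}
\newcommand{\Bb}{\overline{\EuScript B}}
\newcommand{\Sk}{{\mathcal S}^k}
\newcommand{\Ck}{{\mathcal C}^k}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cl}{\operatorname{Cl}}
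\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\veps}{\varepsilon}
\newcommand{\step}[2]{\smallskip\noindent{\em Step }#1. {\em #2}}

\begin{document}
\title[The topology of polynomial and regular images]{On the topology of polynomial and regular images of Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the topological types of the polynomial and regular images of Euclidean spaces. \emph{A semialgebraic set of dimension at least $2$ is semialgebraically homeomorphic to a polynomial image of a Euclidean space if and only if it is connected, pure dimensional and non-compact.} For regular images the last condition is dropped, and for polynomial images of a closed ball it is replaced by compactness. We deduce this from a differentiable result, valid for each finite $k$ and for arbitrary singularities and Zariski closure: (1) every semialgebraic subset of $\R^n$ connected by analytic paths is carried onto a regular image by arbitrarily small semialgebraic $\Ck$ diffeomorphisms of $\R^n$; and (2) if it is not compact, it is $\Ck$ diffeomorphic to a polynomial image. Thus, up to $\Ck$ diffeomorphism, the Nash maps in Shiota's conjecture can be replaced by regular or polynomial ones. Statement (1) is false for $k=\infty$.
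\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s1}

By Tarski's theorem, the image of a polynomial map $\R^m\to\R^n$ is \emph{semialgebraic}, that is, a finite union of sets described by polynomial equations and inequalities. The same is true for \emph{regular} maps, whose components are rational functions with nowhere zero denominators, and for \emph{Nash} maps, which are the smooth maps with semialgebraic graph. Which semialgebraic sets arise in this way was asked by Gamboa \cite{ga} in 1990.

\begin{prob}\label{prob0}
To describe the polynomial images and the regular images of Euclidean spaces.
\end{prob}

The published results on this problem follow two lines.
\begin{itemize}
\item Obstructions. The Zariski closure of a regular image is unirational. A polynomial image of positive dimension is in addition unbounded, and Fernando--Ueno \cite{fu1} proved that its set of points at infinity is connected.
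\item Constructions for special families. These include the $1$-dimensional case \cite{fe1}, the open quadrant \cite{fg}, and convex polyhedra together with their interiors and complements (see \cite{fgu} and its references). Polynomial images of the closed unit ball $\Bb_m\subset\R^m$ are studied in \cite{fu2}, following a question of Kubjas--Parrilo--Sturmfels \cite{kps}.
\end{itemize}

For Nash maps the answer is complete. Fernando \cite{fe2} proved Shiota's conjecture: the Nash images of Euclidean spaces are the semialgebraic sets that are \emph{connected by analytic paths}. Carbone--Fernando \cite{cf} showed that the compact ones are the Nash images of closed balls.

Polynomial and regular images form much smaller classes, and one would like to know whether topology or differential calculus can detect the difference. The analogous question for algebraic sets has guided Real Algebraic Geometry since the work of Nash \cite{na}.

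\begin{prob}\label{prob1}
To describe the polynomial images and the regular images of Euclidean spaces up to homeomorphism, and to compare them with Nash images up to $\Ck$ diffeomorphism.
\end{prob}

There is a reason to expect obstructions, because rationality restricts topology. Nash asked in \cite{na} whether every compact connected manifold has a non-singular rational model, and a theorem of Comessatti \cite{co} shows that orientable surfaces of genus $\geq2$ have none. On the other hand, Benedetti--Marin \cite{bm} obtained singular rational models of compact connected $3$-manifolds. A survey of this subject is \cite[Ch.6]{ma}.

\subsection{Main results}
Our first result answers the topological part of Problem \ref{prob1}. Only the evident conditions remain.

\begin{mthm}[Topological characterization]\label{main}
For a semialgebraic set $\Ss\subset\R^n$ of dimension $d\geq2$ the following conditions are equivalent:
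\begin{itemize}
\item[(i)] $\Ss$ is connected and pure dimensional.
\item[(ii)] $\Ss$ is semialgebraically homeomorphic to a regular image of $\R^{2d+1}$.
\item[(iii)] $\Ss$ is semialgebraically homeomorphic to a polynomial image of $\R^{2d+1}$ if it is not compact, and to a polynomial image of $\Bb_{2d+1}$ if it is compact.
\item[(iv)] $\Ss$ is homeomorphic to a Nash image of some $\R^m$.
\end{itemize}
\end{mthm}

Let $k\geq1$ be an integer. An \emph{$\Sk$ map} on $\Ss$ is the restriction of a semialgebraic $\Ck$ map defined on an open semialgebraic neighborhood of $\Ss$. An \emph{$\Sk$ diffeomorphism} is a bijective $\Sk$ map whose inverse is an $\Sk$ map. Closeness of $\Sk$ maps on $\R^n$ refers to the semialgebraic Whitney topology: the derivatives of order $\leq k$ of their difference are bounded by a prescribed strictly positive continuous semialgebraic function. Most of the article is devoted to the following result.

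\begin{thm}[Differentiable models]\label{diff}
Let $\Ss\subset\R^n$ be a semialgebraic set of dimension $d\geq1$ that is connected by analytic paths and let $k\geq1$ be an integer.
\begin{itemize}
\item[(i)] There are $\Sk$ diffeomorphisms $\Phi:\R^n\to\R^n$, arbitrarily close to the identity, such that $\Phi(\Ss)$ is a regular image of $\R^{2d+1}$.
\item[(ii)] If $\Ss$ is compact, they can be chosen so that $\Phi(\Ss)$ is a polynomial image of $\Bb_{2d+1}$.
\item[(iii)] If $\Ss$ is not compact, it is $\Sk$ diffeomorphic to the image of a polynomial map $\R^{2d+1}\to\R^{n+d+1}$.
\end{itemize}
\end{thm}

Hence, up to $\Sk$ diffeomorphism, \emph{regular images and Nash images of Euclidean spaces are the same sets, and the polynomial images of positive dimension are the non-compact ones}. The set $\Ss$ need not be locally compact, and its Zariski closure may contain no rational curve. In (iii) one cannot ask for a diffeomorphism of $\R^n$, since $\Ss$ may be bounded. In (i) and (ii) one cannot take $k=\infty$ (Example \ref{sharp}). We do not solve Problem \ref{prob0} in its literal form, and we do not claim that $2d+1$ is the least possible number of variables.

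A map into an algebraic variety $V$ cannot in general be approximated by polynomial maps into $V$. Our main tool, Theorem \ref{contact}, says that a map from a ball into a smooth $V$ can always be approximated by polynomial maps into the ambient space that have \emph{exact contact of any prescribed order with $V$ along a prescribed divisor}. We take a divisor that contains all the singular behavior of $\Ss$. The error is then so flat along it that a $\Ck$ diffeomorphism absorbs it.

\subsection{Two consequences}
The first one concerns the local topology of polynomial images.

\begin{cor}\label{consq1}
Every compact pure dimensional polyhedron of positive dimension, connected or not, is homeomorphic to the link of a point in a polynomial image of a Euclidean space.
\end{cor}

The second one should be compared with the fact that a round sphere is not a polynomial image of a closed ball \cite{fu2}.

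\begin{cor}\label{consq2}
Every compact connected smooth submanifold $M\subset\R^n$ of dimension $d\geq1$ without boundary is, for each finite $k\geq1$, a $\Ck$ limit of $\Ck$ submanifolds of $\R^n$ that are polynomial images of $\Bb_{2d+1}$.
\end{cor}

\subsection{Structure of the article}
Section \ref{s2} collects the known results that we use. In Section \ref{s3} we prove the approximation theorem. In Section \ref{s4} we cut $\Ss$ open to obtain a contractible domain of $\R^d$, and we glue it back with a polynomial map. In Section \ref{s5} we represent such domains, with any semialgebraic part of their boundary, as polynomial and regular images. Theorem \ref{diff} is proved in Section \ref{s6} and Theorem \ref{main} in Section \ref{s7}. Section \ref{s8} contains the proofs of the corollaries and the example for $k=\infty$.

\section{Preliminaries on semialgebraic sets and polynomial approximation}\label{s2}

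We use freely the basic theory in \cite{bcr,sh}: triangulations, Nash stratifications, Nash tubular neighborhoods and $\Sk$ partitions of unity. The latter show that being an $\Sk$ map can be checked on a finite covering by relatively open semialgebraic sets. A continuous semialgebraic function on a closed semialgebraic set is bounded by a polynomial \cite[Prop.2.6.2]{bcr}. We refer to this fact as \emph{\L ojasiewicz's inequality}.

A \emph{variety} is a reduced quasi-projective scheme over $\R$, so smoothness refers also to its complex points. We use Hironaka's resolution of singularities \cite{hi}. We denote by $e_1,e_2,\ldots$ the standard basis vectors, and we write the points of $\R^d$ as $x=(x',x_d)$.

\subsection{Sets connected by analytic paths}
For a pure dimensional semialgebraic set $\Ss$, let $\Reg(\Ss)$ be the interior of $\Ss\cap X_{\rm reg}$ in the non-singular locus $X_{\rm reg}$ of its Zariski closure. The set $\Sing(\Ss):=\Ss\setminus\Reg(\Ss)$ has dimension $<\dim(\Ss)$. A \emph{bridge} between two sets is a Nash arc $(-1,1)\to\R^n$ that maps $(-1,0)$ into one of them and $(0,1)$ into the other.

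\begin{thm}[Fernando \cite{fe2}]\label{fern}
Let $\Ss$ be a semialgebraic set of dimension $d$.
\begin{itemize}
\item[(i)] $\Ss$ is a Nash image of a Euclidean space if and only if it is connected by analytic paths. In that case it is pure dimensional.
\item[(ii)] Suppose that $\Ss$ is pure dimensional and that the connected components $M_1,\ldots,M_r$ of $\Reg(\Ss)$ can be ordered so that for each $j\geq2$ there is a bridge in $\Ss$ between $M_j$ and an earlier component. Then $\Ss$ is connected by analytic paths.
\item[(iii)] If $\Ss$ is connected by analytic paths, there are a connected Nash manifold $M$ of dimension $d$ and a Nash map $M\to\Ss$ with dense image that is injective outside a semialgebraic set of dimension $<d$.
\end{itemize}
\end{thm}

For (i) and (ii) see \cite[Main Thm.1.4 \& Cor.7.6]{fe2}. For (iii) take the set of regular points of the checkerboard set in \cite[Thm.8.4]{fe2}. The map constructed in the proof of that theorem is a composition of birational maps.

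We also need Artin--Mazur's theorem \cite[Thm.8.4.4]{bcr} in the following form: \emph{if $U$ is a connected Nash manifold and $\rho:U\to\R^n$ is a Nash map, then up to a Nash diffeomorphism $U$ is a connected component of the real locus of a smooth irreducible affine variety and $\rho$ is the restriction of a polynomial map}. To obtain a whole component, one first embeds $U$ as a closed subset of a Euclidean space using \cite{mo}.

\subsection{Domains with corners}\label{corners}
A \emph{domain with corners} is a non-empty open set $\Omega\subset\R^d$ whose closure is a ${\mathcal C}^1$ submanifold with corners with interior $\Omega$. A partition of unity provides a continuous vector field $\nu$ on $\cl(\Omega)$ that points strictly inwards along $\partial\Omega$. For each compact set $C\subset\cl(\Omega)$ there are $\eta,s_0>0$ such that
\begin{equation}\label{inward}
\dist(x+s\nu(x),\R^d\setminus\Omega)\geq\eta s\qquad\text{for $x\in C$ and $0\leq s\leq s_0$.}
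\end{equation}
We will also use that a contractible manifold, with or without corners, is an absolute retract.

\subsection{Approximation with control at infinity}
In the next lemma the vertex of the cone is arbitrary.

\begin{lem}\label{cone}
Let $\Gamma\subset\R^p$ be an open convex cone and let $B\subset\R^q$ be the closed ball of center $0$ and radius $R$. Let $\theta:\R^q\to\R^p$ be a $\Ck$ map, $k\geq0$, that takes a constant value $c\in\Gamma$ outside $B$. Then there are polynomial maps $\Theta$, arbitrarily $\Ck$ close to $\theta$ on $B$, such that $\Theta(\R^q\setminus B)\subset\Gamma$.
\end{lem}
\begin{proof}
Let $e$ be the vector from the vertex of $\Gamma$ to $c$. Then $\Gamma+[0,+\infty)e\subset\Gamma$, and there is $\veps>0$ such that $c+v+\lambda e\in\Gamma$ whenever $\|v\|\leq\veps\lambda$. Let $\Theta_1$ be a close polynomial approximation of $\theta$ on $\{\|x\|\leq3R\}$, so that $\Theta_1(x)\in\Gamma$ for $R\leq\|x\|\leq3R$. Put $\lambda(x):=(\|x\|/2R)^{2\ell}$. For $\ell$ large, $\lambda$ is $\Ck$ small on $B$ and $\|\Theta_1-c\|\leq\veps\lambda$ on $\{\|x\|\geq3R\}$. Take $\Theta:=\Theta_1+\lambda e$.
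\end{proof}

\section{The main tool: Approximation with contact along a divisor}\label{s3}

Throughout this section $V\subset\A^N$ is a smooth irreducible closed subvariety of dimension $d\geq1$, the polynomial $G\in\R[y]:=\R[y_1,\ldots,y_N]$ is not identically zero on $V$, and $K\geq2$ and $k\geq1$ are integers. No condition is imposed on the singularities of $V\cap\{G=0\}$.

\begin{thm}\label{contact}
Let $B\subset\R^m$ be a closed ball and let $g:B\to V(\R)$ be a smooth map. There are sequences of polynomial maps $Y_\nu:\R^m\to\R^N$ and of Nash maps $g_\nu:B\to V(\R)$ and $w_\nu:B\to\R^N$ such that
$$
Y_\nu=g_\nu+(G\circ g_\nu)^Kw_\nu\quad\text{on $B$,}
$$
where $g_\nu\to g$ and $w_\nu\to0$ in the $\Ck$ topology.
\end{thm}

We use Gromov's method of sprays and his way of extending a local spray by rescaling the parameter \cite{gr}. Sprays were brought to real algebraic approximation by Bochnak--Kucharz \cite{bk}. Sprays on blow-ups and affine modifications are constructed in \cite{lt,kkt}. Here $V$ itself may admit no non-trivial spray, and we work on an affine modification of $\A^N$.

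\subsection{An auxiliary variety and its sprays}
Let $f:=(f_1,\ldots,f_r)$ generate the ideal of $V$. Define
$$
z_j:=f_j/G^K\in\R(y),\qquad{\mathcal R}:=\R[y,z_1,\ldots,z_r]\subset\R(y),\qquad X:=\operatorname{Spec}({\mathcal R})\subset\A^{N+r}.
$$
The variety $X$ is irreducible of dimension $N$ and contains $V\times\{0\}$. We claim that \emph{$X$ is smooth at $p:=(v,0)$ for each $v\in V(\R)$}.

If $G(v)\neq0$, the projection $X\to\A^N$ is an isomorphism near $p$. Suppose $G(v)=0$. We may assume that $f_1,\ldots,f_c$, where $c:=N-d$, generate the ideal of $V$ at $v$. Near $p$ the remaining $z_j$ are linear combinations of $z_1,\ldots,z_c$ whose coefficients are regular functions of $y$. So $X$ is locally a closed subvariety of $\{f_j=G^Kz_j:\ j\leq c\}\subset\A^{N+c}$, which is smooth of dimension $N$ at $(v,0)$. Hence both coincide near that point, and
\begin{equation}\label{tangent}
T_pX=T_vV\times\im(d_vf)\qquad\text{if $G(v)=0$.}
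\end{equation}

\begin{define}
Let $s$ be a variable. A \emph{spray} is a pair $(y',t')\in{\mathcal R}[s]^N\times{\mathcal R}[s]$ that equals $(y,G)$ for $s=0$ and satisfies
\begin{equation}\label{spray}
G(y')=t'a'\quad\text{and}\quad f(y')=t'^Kz'
\end{equation}
for some $a'\in{\mathcal R}[s]$ and $z'\in{\mathcal R}[s]^r$.
\end{define}

As ${\mathcal R}$ is a domain, $a'=1$ and $z'=z$ for $s=0$. Since $z'/a'^K=f(y')/G(y')^K$, a spray defines a morphism
$$
\sigma:=(y',z'/a'^K):\{a'\neq0\}\subset X\times\A^1\to X
$$
with $\sigma(p,0)=p$. We call $\frac{\partial\sigma}{\partial s}(p,0)$ its \emph{velocity} at $p$.

\begin{lem}\label{span}
For each $v\in V(\R)$ the velocities of the sprays at $p:=(v,0)$ span $T_pX$.
\end{lem}
\begin{proof}
The pair $(y+sG^Ke_i,G)$ is a spray with velocity $(G(v)^Ke_i,d_vf(e_i))$ at $p$. This settles the case $G(v)\neq0$. Assume $G(v)=0$. By \eqref{tangent} it is enough to find sprays for which the vectors $\frac{\partial y'}{\partial s}(p,0)$ span $T_vV$.

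\step{1}{Presentation of the thickened divisor as a hypersurface.}
Let $\pi:\A^N\to\A^{d-1}$ be a general real affine map with $\pi(v)=0$. By Noether normalization $\pi$ is finite on $V\cap\{G=0\}$. By Bertini's theorem the scheme $V\cap\pi^{-1}(0)$ is a smooth curve. Its tangent line at $v$ is a general line of $T_vV$, so these lines span $T_vV$ when $\pi$ varies. We construct a spray whose vector generates this line.

Let $(A,{\mathfrak m})$ be the local ring of $\A^{d-1}$ at $0$ and put
$$
P:=\R[y]\otimes_{\R[\pi]}A\quad\text{and}\quad C:=P/(f).
$$
The scheme $V\cap\{G=0\}$ is Cohen--Macaulay of pure dimension $d-1$ and finite over $\A^{d-1}$. Thus $C/(G)$ is a free $A$-module, say of rank $e$. As $G$ is not a zero divisor in $C$, the module $C/(G^K)$ is free of rank $Ke$.

The ring $C/((G^K)+{\mathfrak m}C)$ defines a finite subscheme of a smooth curve. It is therefore a product of algebras $\R[T]/(T^j)$ and $\C[T]/(T^j)$, so it is generated as an $\R$-algebra by one element $\xi\in\R[y]$. By Nakayama's lemma $\xi$ generates the $A$-algebra $C/(G^K)$, and $C/(G)\cong A[T]/(h)$ for a monic polynomial $h$ of degree $e$. As $h(\xi)\in GC$, we obtain a surjection
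\begin{equation}\label{iso}
A[T]/(h^K)\to C/(G^K),\quad T\mapsto\xi.
\end{equation}
Both sides are free of rank $Ke$, so it is an isomorphism, and it maps $(h)$ onto $(G)$. Write $h(\xi)=Gb_0$ in $C$. For some $b_1\in C$ we have $G\equiv Gb_0b_1\pmod{G^K}$, so $b_0b_1\equiv1\pmod{G^{K-1}}$ and $b_0(v)\neq0$.

Let $\eta\in A[T]^N$ correspond to $y$ under \eqref{iso}. Then $G(\eta)\in(h)$ and
\begin{equation}\label{cong}
f(\eta)\equiv0,\qquad\pi(\eta)\equiv\pi,\qquad\xi(\eta)\equiv T\pmod{h^K}.
\end{equation}
In addition, the components of $y-\eta(\xi)$ belong to $(f,G^K)P$.

\step{2}{Construction of the spray.}
The local ring ${\mathcal O}$ of $X$ at $p$ contains $P$, and $f=G^Kz$ in ${\mathcal O}$. As $K\geq2$, we can write
$$
h(\xi)=Gb\quad\text{and}\quad y=\eta(\xi)+G^Kw,
$$
where $b$ is a unit of ${\mathcal O}$ and $w\in{\mathcal O}^N$. Define
$$
t':=h(\xi+s)/b\quad\text{and}\quad y':=\eta(\xi+s)+t'^Kw.
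$$
This pair equals $(y,G)$ for $s=0$. It satisfies \eqref{spray} over ${\mathcal O}[s]$, because $G(\eta)\in(h)$ and $f(\eta)\equiv0\pmod{h^K}$.

Let $\bar\eta\in\R[T]^N$ be the reduction of $\eta$ modulo ${\mathfrak m}$, which satisfies $\bar\eta(\xi(v))=v$. As $t'(p,0)=0$ and $K\geq2$,
$$
u:=\frac{\partial y'}{\partial s}(p,0)=\frac{d\bar\eta}{dT}(\xi(v)).
$$
Differentiating \eqref{cong} with respect to $T$ gives $d_vf(u)=0$, $d_v\pi(u)=0$ and $d_v\xi(u)=1$. So $u$ generates the tangent line to $V\cap\pi^{-1}(0)$ at $v$.

Finally, let $q\in{\mathcal R}$ be a common denominator of the coefficients of $y',t',a',z'$ with $q(p)\neq0$. Their constant terms lie in ${\mathcal R}$, so after substituting $qs$ for $s$ all their coefficients do. We obtain a spray whose vector is $q(p)u$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{contact}}
Call a map $\mu:B\to X(\R)$ \emph{admissible} if $\mu=(Y,Z/a^K)$, where $Y$ and $Z$ are polynomial maps on $\R^m$ and $a$ is a polynomial without zeros in $B$ that divides $G(Y)$. Constant maps are admissible. Let ${\mathfrak A}$ be the closure of the set of admissible maps in $\Ck(B,\R^{N+r})$.

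\step{1}{Let $\mu\in{\mathfrak A}$ and $\tau\in\Ck(B)$, and consider a spray such that $a'(\mu,\tau)$ has no zeros in $B$. Then $\sigma(\mu,\tau)\in{\mathfrak A}$.}

By continuity we may assume that $\mu=(Y,Z/a^K)$ is admissible. Composition with $\mu$ defines a homomorphism ${\mathcal R}\to\R[x][1/a]$. Consider the following polynomials in $s$ over $\R[x][1/a]$:
$$
Y^*:=y'(\mu,s),\quad t^*:=t'(\mu,s)/a,\quad a^*:=a\cdot a'(\mu,s),\quad Z^*:=a^Kz'(\mu,s).
$$
Their constant terms $Y$, $G(Y)/a$, $a$ and $Z$ are polynomial. Hence there is $\ell\geq0$ such that all four become polynomial in $x$ when $s=a^\ell q$ with $q\in\R[x]$. Moreover, $G(Y^*)=t^*a^*$ and $\sigma(\mu,s)=(Y^*,Z^*/a^{*K})$. Taking $q$ close to $\tau/a^\ell$ in $\Ck(B)$, we obtain admissible maps close to $\sigma(\mu,\tau)$.

\step{2}{The map $(g,0)$ belongs to ${\mathfrak A}$.}

By Lemma \ref{span} there are finitely many sprays $\sigma_1,\ldots,\sigma_l$ whose velocities span $T_pX$ at each point $p$ of the compact set $Q:=g(B)\times\{0\}$. The composition
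$$
\Sigma(p,s_1,\ldots,s_l):=\sigma_l(\cdots\sigma_2(\sigma_1(p,s_1),s_2)\cdots,s_l)
$$
is defined near $Q\times\{0\}$, and its differential in the variables $s_i$ is surjective there. Restrict $(p,s)\mapsto(p,\Sigma(p,s))$ to the bundle of orthogonal complements of the kernels of these differentials at $s=0$, and invert it near the zero section. We obtain a smooth map $\tau$, defined on a neighborhood of $\{(p,p):p\in Q\}$ in $X(\R)^2$, such that $\Sigma(p,\tau(p,p'))=p'$.

Applying Step 1 $l$ times, we find $\veps>0$ with the following property: if $\mu,\mu':B\to Q$ are smooth, $\|\mu-\mu'\|<\veps$ and $\mu\in{\mathfrak A}$, then $\mu'\in{\mathfrak A}$. We may assume that $B$ is centered at the origin. For $L$ large, the property applies to consecutive members of the sequence $\mu_j(x):=(g(jx/L),0)$, where $0\leq j\leq L$. As $\mu_0$ is constant, $\mu_L=(g,0)\in{\mathfrak A}$.

\step{3}{Conclusion.}
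Let $(Y_\nu,\zeta_\nu)$ be admissible maps that converge to $(g,0)$. They satisfy $f(Y_\nu)=G(Y_\nu)^K\zeta_\nu$. Let $\varrho$ be a Nash retraction of a neighborhood of $V(\R)$ onto $V(\R)$ and put $g_\nu:=\varrho\circ Y_\nu$ for $\nu$ large. The $f_j$ generate the ideal of smooth functions that vanish on $V(\R)$, so $y-\varrho(y)=\sum_jf_j(y)b_j(y)$ with smooth maps $b_j$. Therefore
$$
Y_\nu=g_\nu+G(Y_\nu)^Ku_\nu,
$$
where $u_\nu$ is smooth and $u_\nu\to0$ in $\Ck$. It follows that $G(g_\nu)=G(Y_\nu)(1+\veps_\nu)$, where $\veps_\nu$ is smooth and $\veps_\nu\to0$ in $\Ck$. If $G(g_\nu)\equiv0$, take $w_\nu:=0$. Otherwise take $w_\nu:=u_\nu/(1+\veps_\nu)^K$. This map is smooth and equals $(Y_\nu-g_\nu)/G(g_\nu)^K$ on a dense semialgebraic set, so it is Nash.\qed

\section{Unfolding semialgebraic sets connected by analytic paths}\label{s4}

In this section we show that a bounded semialgebraic set connected by analytic paths is, after a small $\Sk$ diffeomorphism, the polynomial image of a contractible domain with part of its boundary. We first construct a smooth parametrization.

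\subsection{Smooth unfoldings}

\begin{lem}\label{cell}
A connected Nash manifold $M$ of dimension $d\geq1$ has a dense contractible open semialgebraic subset $U$ such that each compact subset of $U$ has a neighborhood diffeomorphic to an open subset of $\R^d$.
\end{lem}
\begin{proof}
Take a finite Nash stratification of $M$ whose strata are diffeomorphic to Euclidean spaces, and let $\Sigma_1,\ldots,\Sigma_r$ be the open strata. Outside a closed semialgebraic set of codimension $\geq2$, whose removal does not disconnect $M$, the remaining strata form a Nash hypersurface. So, after reordering, there are pairwise disjoint semialgebraic charts $W_j\cong\R^d$, for $2\leq j\leq r$, in which $\{x_d>0\}\subset\Sigma_j$ and $\{x_d<0\}\subset\Sigma_i$ for some $i<j$. Put
$$
U_1:=\Sigma_1,\qquad U_j:=U_{j-1}\cup W_j\cup\Sigma_j\quad\text{and}\quad U:=U_r.
$$
The sets $U_{j-1}$ and $\Sigma_j$ are disjoint and each meets $W_j$ in a half-space. By induction $U_j$ is contractible. If $d=1$, we are done. For $d\geq2$ it is enough to show that \emph{each compact set $C\subset U_j$ has a neighborhood that embeds in $U_{j-1}$}.

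The hyperplane $\{x_d=0\}$ of $W_j$ is closed in $U_j$, so it meets $C$ in a compact set. Thus there is a box $Q:=\{\|x'\|<2R,\ |x_d|<\veps\}$ that contains this compact set and satisfies $C\cap Q\subset\{\|x'\|<R\}$. Identify $Q$ with $\R^d$ by a product diffeomorphism that preserves the sign of $x_d$, so that $C\cap Q\subset\{\|x'\|<\frac12\}$.

Let $\Delta_-\subset U_{j-1}$ and $\Delta_+\subset\Sigma_j$ be the unit balls of $Q$ centered at $-2e_d$ and $2e_d$. Form the connected sum $U_{j-1}\#\Sigma_j$ by removing their interiors and inserting a cylinder $\sph^{d-1}\times[0,1]$ that joins boundary points symmetric with respect to $\{x_d=0\}$. The tube
$$
Z:=\Big\{\|x'\|<\tfrac12,\ |x_d|\leq2+\sqrt{1-\|x'\|^2}\Big\}
$$
joins two symmetric caps of these spheres, and $C\setminus Z\subset(U_{j-1}\setminus\Delta_-)\cup(\Sigma_j\setminus\Delta_+)$. Send $Z$ to the part of the cylinder between the caps and use the inclusion elsewhere. This embeds a neighborhood of $C$ in $U_{j-1}\#\Sigma_j$. As $\Sigma_j\cong\R^d$, the disc theorem \cite[\S8.3]{h} shows that this connected sum is diffeomorphic to $U_{j-1}$ minus a point.
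\end{proof}

\begin{lem}\label{unfold}
Let $\Ss\subset\R^n$ be a bounded semialgebraic set of dimension $d\geq1$ connected by analytic paths. There exist
\begin{itemize}
\item a smooth irreducible closed subvariety $V\subset\A^N$ of dimension $d$, an open semialgebraic set $U\subset V(\R)$ and a polynomial map $\rho:\R^N\to\R^n$,
\item a contractible domain $\Omega_0\subset\R^d$ with smooth corners, a closed ball $B$ whose interior contains $\cl(\Omega_0)$, and a smooth map $g:B\to V(\R)$,
\end{itemize}
with the following properties:
\begin{itemize}
\item[(i)] $\rho(U)$ is a dense subset of $\Ss$, and $\rho|_U$ is injective outside a semialgebraic set of dimension $<d$.
\item[(ii)] $g$ is a local diffeomorphism at each point of $\cl(\Omega_0)$. It maps $\Omega_0$ bijectively onto $U$, and $\partial\Omega_0$ onto $\cl(U)\setminus U$.
\item[(iii)] If $\Ss$ is not compact, $\rho\circ g$ maps a non-empty open subset of $\partial\Omega_0$ into $\R^n\setminus\Ss$.
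\end{itemize}
\end{lem}
\begin{proof}
Theorem \ref{fern}(iii) and Lemma \ref{cell} provide a Nash manifold $U$ as in that lemma and a Nash map $\rho:U\to\Ss$ that satisfies (i). By Artin--Mazur's theorem we may assume that $U$ is a connected component of $V_0(\R)$, with $V_0$ smooth, irreducible and affine, and that $\rho$ is polynomial. Choose a smooth projective compactification $\overline{V}$ of $V_0$ such that $E:=\overline{V}\setminus V_0$ is a simple normal-crossings divisor and $\rho$ extends to a morphism $\overline{V}\to{\mathbb P}^n$. As $\Ss$ is bounded, $\rho(\cl(U))=\cl(\Ss)\subset\R^n$.

If $\Ss$ is not compact, pick a point of $\cl(U)$ whose image is not in $\Ss$. It lies in $E$, and we replace $\overline{V}$ by its blow-up at that point. Now let $V$ be an affine open subset of $\rho^{-1}(\A^n)$ that contains all its real points, and embed it as a closed subvariety of some $\A^N$.

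Near each point of the compact set $\cl(U)$ there are coordinates in which $U$ is a union of connected components of $\{x_1\cdots x_j\neq0\}$ for some $j\geq0$. As in \cite[\S VI.2]{sh}, we cut along $E$. Let $\widehat{U}$ be the set of pairs formed by a point $x\in\cl(U)$ and a connected component of the germ $U_x$. The closed orthants give $\widehat{U}$ the structure of a compact smooth manifold with corners with interior $U$, and the projection $\widehat{U}\to V(\R)$ is a local embedding.

Enlarge $\widehat{U}$ to a manifold without boundary and extend the projection to a local diffeomorphism near $\widehat{U}$. The flow of an inward vector field pushes a neighborhood of $\widehat{U}$ into a compact subset of $U$, so this neighborhood embeds in $\R^d$. Let $\Omega_0$ be the image of $U$ under the embedding. We obtain a map $g$ near $\cl(\Omega_0)$ that satisfies (ii). It satisfies (iii) on the faces that lie over the exceptional divisor of the last blow-up. As $\cl(\Omega_0)$ is an absolute retract, $g$ extends continuously to a large ball $B$. By relative smooth approximation, its germ along $\cl(\Omega_0)$ has a smooth extension $B\to V(\R)$.
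\end{proof}

\subsection{Polynomial unfoldings}
Properties (iii)--(v) below are needed only for Theorem \ref{diff}(iii).

\begin{prop}\label{model}
Let $\Ss$ be as in Lemma \ref{unfold}. Fix integers $k\geq1$ and $J\geq2$, a point $p\in\R^n$ and $\delta>0$. There exist a bounded contractible semialgebraic domain $\Omega\subset\R^d$ with smooth corners, a surjective Nash map $\varphi:\cl(\Omega)\to\cl(\Ss)$, a polynomial map $F:\R^d\to\R^n$ and an $\Sk$ diffeomorphism $\Phi$ of $\R^n$ such that:
\begin{itemize}
\item[(i)] $\varphi(\Omega)\subset\Ss$, and $F=\Phi\circ\varphi$ on $\cl(\Omega)$.
\item[(ii)] $\|D^\alpha(\Phi-\id)(z)\|\leq\delta\|z-p\|^J$ for $|\alpha|\leq k$, and $\Phi(z)=z$ if $\dist(z,\Ss)\geq1$.
\end{itemize}
In addition, there are polynomials $\beta$ on $\R^n$ and $t$ on $\R^d$ and an integer $K\geq2$ such that:
\begin{itemize}
\item[(iii)] $\Ss^\circ:=\cl(\Ss)\setminus\{\beta=0\}$ is a non-empty Nash manifold contained in $\Ss$. The functions $t$ and $\beta\circ\varphi$ have the same zeros in $\cl(\Omega)$, these include $\partial\Omega$, and $\varphi:\Omega\setminus\{t=0\}\to\Ss^\circ$ is a Nash diffeomorphism.
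\item[(iv)] For each $\Sk$ function $w$ on $\cl(\Omega)$ there is an $\Sk$ function $\omega$ on $\R^n$ with $\omega\circ\varphi=t^Kw$.
\item[(v)] If $\Ss$ is not compact, $\varphi$ maps a non-empty open subset of $\partial\Omega$ into $\R^n\setminus\Ss$.
\end{itemize}
\end{prop}
\begin{proof}
We keep the notation of Lemma \ref{unfold} and proceed in three steps. The exponent $K$ is fixed before any approximation is made.

\step{1}{Choice of the divisor.}
Let $Z\subset\cl(U)$ be a semialgebraic set of dimension $<d$ that contains $\cl(U)\setminus U$ and such that $\rho$ is an injective immersion on $U\setminus Z$. Let $\beta$ be an equation of the Zariski closure of $\rho(Z)\cup\Sing(\cl(\Ss))\cup\{p\}$, which has dimension $<d$, and put $G:=\beta\circ\rho$. Then $G$ vanishes on $\cl(U)\setminus U$ but not identically on $V$, the set $\Ss^\circ\subset\Ss$ is a Nash manifold, and
$$
\rho^\circ:=\rho|_{U\setminus\{G=0\}}:U\setminus\{G=0\}\to\Ss^\circ
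$$
is a Nash diffeomorphism.

\step{2}{Descent of flat functions.}
Let $\varrho:O\to\Ss^\circ$ be a Nash retraction, where $O$ is an open semialgebraic subset of $\{\beta\neq0,\ \dist(\cdot,\Ss)<1\}$. As $\Ss^\circ$ is closed in $\{\beta\neq0\}$, there is an $\Sk$ function $\chi$ on $\{\beta\neq0\}$ that equals $1$ on $\Ss^\circ$ and whose support $C$ lies in $O$. Put $\kappa:=(\rho^\circ)^{-1}\circ\varrho$. For a function $w$ of class $\Ck$ near $\cl(\Omega_0)$ define
$$
{\mathcal E}(w):=\beta^K\cdot\chi\cdot\big(w\circ(g|_{\Omega_0})^{-1}\circ\kappa\big)\ \text{ on $O$},\qquad{\mathcal E}(w):=0\ \text{ on $\R^n\setminus O$}.
$$
Apply \L ojasiewicz's inequality on the closed set $\{(z,1/\beta(z)):z\in C\}$. It shows that the derivatives of order $\leq k$ of $\chi$ and $\kappa$ are bounded on $C$ by a constant times a fixed negative power of $|\beta|$. The map $(g|_{\Omega_0})^{-1}$ has bounded derivatives, because $g$ is a local diffeomorphism along the compact set $\cl(\Omega_0)$. Consequently, there is an integer $L\geq0$, independent of $K$ and $w$, such that on $\{\beta\neq0\}$
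\begin{equation}\label{flat}
|D^\alpha{\mathcal E}(w)|\leq c_K\|w\|_{\Ck(\cl(\Omega_0))}|\beta|^{K-L}\qquad\text{for $|\alpha|\leq k$,}
\end{equation}
where $c_K$ does not depend on $w$.

Fix $K:=L+J$. As $J\geq2$, the function ${\mathcal E}(w)$ is $\Ck$ on $\R^n$ and \eqref{flat} holds everywhere. It is semialgebraic if $w\circ(g|_{\Omega_0})^{-1}$ is so, and
\begin{equation}\label{descent}
{\mathcal E}(w)\circ\rho\circ g=(G\circ g)^Kw\qquad\text{on $\cl(\Omega_0)$.}
\end{equation}

\step{3}{Approximation.}
Let $Y_\nu$, $g_\nu$ and $w_\nu$ be given by Theorem \ref{contact}. Composing $g_\nu$ with the local inverses of $g$, we obtain smooth maps near $\cl(\Omega_0)$ that converge to the identity in $\Ck$. For $\nu$ large they have smooth inverses $\vartheta_\nu$, defined on a fixed neighborhood of $\cl(\Omega_0)$. Thus $g_\nu\circ\vartheta_\nu=g$, and $\vartheta_\nu\to\id$ in $\Ck$. Put
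$$
\Omega:=\vartheta_\nu(\Omega_0),\qquad\varphi:=\rho\circ g_\nu,\qquad F:=\rho\circ Y_\nu\quad\text{and}\quad t:=\beta\circ F.
$$
The set $\Omega$ is semialgebraic, because it is a connected component of $g_\nu^{-1}(U)$. Taylor's formula for $\rho$ gives
$$
F=\varphi+(\beta\circ\varphi)^K\widetilde{w}_\nu,
$$
where $\widetilde{w}_\nu$ is Nash and tends to $0$ in $\Ck$. Define $\Phi:=\id+{\mathcal E}(\widetilde{w}_\nu\circ\vartheta_\nu)$, applying ${\mathcal E}$ to each component. This map is semialgebraic, since $\vartheta_\nu\circ(g|_{\Omega_0})^{-1}=(g_\nu|_\Omega)^{-1}$. By \eqref{descent} we have $F=\Phi\circ\varphi$ on $\cl(\Omega)$.

As $\beta(p)=0$ and $O$ is bounded, \eqref{flat} implies (ii) for $\nu$ large. It also gives $\|D\Phi-\id\|\leq\frac12$, so $\Phi$ is a diffeomorphism of $\R^n$. For $\nu$ large, $t$ is the product of $\beta\circ\varphi$ and a Nash function close to $1$. So (iii) follows from Step 1, (iv) from \eqref{descent} and (v) from Lemma \ref{unfold}(iii).
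\end{proof}

With this notation, the set $\Tt:=\varphi^{-1}(\Ss)\subset\cl(\Omega)$ satisfies
\begin{equation}\label{T}
\Omega\subset\Tt\subset\cl(\Omega)\quad\text{and}\quad F(\Tt)=\Phi(\Ss).
\end{equation}

\section{Contractible domains as polynomial and regular images}\label{s5}

We now represent sets like $\Tt$ as images. We parametrize $\Tt$ by an algebraic subset of a Euclidean space and push all the other points into $\Omega$. Inward homotopies are used for a similar purpose in the `bricks' of Fernando--Ueno \cite{fu2}.

\begin{prop}\label{cover}
Let $\Omega\subset\R^d$ be a contractible semialgebraic domain with corners and let $\Tt$ be a semialgebraic set with $\Omega\subset\Tt\subset\cl(\Omega)$.
\begin{itemize}
\item[(i)] If $\Omega$ is bounded, $\Tt$ is a regular image of $\R^{2d+1}$.
\item[(ii)] If $\Tt$ is compact, it is a polynomial image of $\Bb_{2d+1}$.
\item[(iii)] If $\Omega$ coincides with an open half-space outside a compact set, $\Tt$ is a polynomial image of $\R^{2d+1}$.
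\end{itemize}
\end{prop}

The proof needs two lemmas. Put $m:=2d+1$.

\begin{lem}\label{second}
There are a polynomial map $\xi:\R^m\to\R^d$ and a polynomial $P\geq0$ on $\R^m$ such that $\xi(\{P=0\})=\Tt$ and, on each bounded subset of $\R^m$, the function $\dist(\xi(\cdot),\Tt)$ is bounded by a constant multiple of $P$. If $\Tt$ is compact, $\{P=0\}$ can be chosen compact.
\end{lem}
\begin{proof}
The set $\Tt$ is a finite union of sets $\{q_0=0,q_1>0,\ldots,q_l>0\}$. Each of them is the projection of the algebraic set $\{q_0=0,\ u_i^2q_i=1\}$, which has dimension $\leq d$. Stratifying these algebraic sets and taking a disjoint union, we obtain a smooth affine variety $Z$, with components of dimension $\leq d$, and a morphism $\xi_0:Z\to\A^d$ such that $\xi_0(Z(\R))=\Tt$.

If $\Tt$ is compact, write it as a finite union of sets $\{q_1\geq0,\ldots,q_l\geq0\}$ and use the compact algebraic sets $\{u_i^2=q_i\}$. Resolve their singularities, then those of their singular loci, and so on. The real locus of each resolution is compact and lies in an affine open subset. So in this case we may take $Z(\R)$ compact.

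A general projection embeds $Z$ as a closed subvariety of $\A^m$. Let $I=(p_1,\ldots,p_r)$ be its ideal, put $P:=\sum_jp_j^2$ and extend $\xi_0$ to a polynomial map on $\R^m$. As $Z$ is smooth, the homomorphism $\R[y]/I^2\to\R[y]/I$ has a section. So there is a polynomial map $\varrho:\R^m\to\R^m$ with $\varrho\equiv\id\pmod I$ and $p_j\circ\varrho\in I^2$ for each $j$. Near a point of $Z(\R)$ we have, for suitable constants,
$$
\dist(\varrho(y),Z(\R))\leq c\max_j|p_j(\varrho(y))|\leq c'P(y).
$$
Hence $\xi:=\xi_0\circ\varrho$ satisfies the required estimate near each point of $Z(\R)$. Near the other points $P>0$, and compactness finishes the proof.
\end{proof}

Call a semialgebraic map $\Psi:\R^d\times[0,+\infty)\to\R^d$ \emph{absorbing} if $\Psi(x,0)=x$ and for each compact set $C\subset\R^d$ there is $c>0$ such that
$$
\Psi(x,s)\in\Omega\quad\text{whenever $x\in C$, $s>0$ and $s\geq c\dist(x,\Omega)$.}
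$$

\begin{lem}\label{absorb}
If $\Psi$ is absorbing, there is a polynomial $Q>0$ on $\R^m$ such that $\Psi(\xi(y),s)\in\Omega$ whenever $s>0$ and $s\geq Q(y)P(y)$. In particular, the image of $y\mapsto\Psi(\xi(y),Q(y)P(y))$ is $\Tt$.
\end{lem}
\begin{proof}
By Lemma \ref{second}, on each ball $\{\|y\|\leq R\}$ the first assertion holds with a positive constant in place of $Q$. The infimum of these constants is a non-decreasing semialgebraic function of $R$. It is therefore strictly smaller than $c(1+R^2)^\ell$ for some $c>0$ and $\ell\geq0$. Take $Q:=c(1+\|y\|^2)^\ell$. The map in the statement sends $\{P=0\}$ onto $\Tt$ and $\{P>0\}$ into $\Omega\subset\Tt$.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{cover}}]
Let $\nu$ be an inward vector field as in \S\ref{corners}.

(i) Fix $x_0\in\Omega$. As $\Omega$ is contractible, there is a continuous map $H_0:\cl(\Omega)\times[0,1]\to\cl(\Omega)$ that equals $x+\lambda\nu(x)$ for $\lambda$ near $0$, equals $x_0$ for $\lambda$ near $1$ and has values in $\Omega$ for $\lambda>0$. By \eqref{inward} and compactness, $\dist(H_0(x,\lambda),\R^d\setminus\Omega)\geq2\eta\lambda$ for some $\eta>0$. We can write
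$$
H_0(x,\lambda)=(1-\lambda)x+\lambda x_0+\lambda(1-\lambda)\theta(x,\lambda)
$$
with $\theta$ continuous. Replace $\theta$ by a polynomial map at distance $<\eta$ from it. The resulting polynomial map $H$ satisfies $\dist(H(x,\lambda),\R^d\setminus\Omega)\geq\eta\lambda$ on $\cl(\Omega)\times[0,1]$. For $x,\bar{x}$ in a compact set and $0\leq\lambda\leq1$,
$$
\|H(x,\lambda)-H(\bar{x},\lambda)\|\leq c(1-\lambda)\|x-\bar{x}\|.
$$
Taking for $\bar{x}$ a point of $\cl(\Omega)$ nearest to $x$, we see that $H(x,\lambda)\in\Omega$ if $\frac{\lambda}{1-\lambda}>\frac{c}{\eta}\dist(x,\Omega)$. So $\Psi(x,s):=H(x,\frac{s}{1+s})$ is absorbing, and the map in Lemma \ref{absorb} is regular.

(ii) Keep $H$ and $Q$ from (i), with $\{P=0\}$ compact. Let $B\subset\R^m$ be a closed ball that contains $\{P=0\}$, let $c>\max_BP$ and put $\lambda:=1-(1-P/c)^\ell$. For $\ell$ large we have on $B$
$$
0\leq\lambda<1\quad\text{and}\quad\frac{\lambda}{1-\lambda}=(1-P/c)^{-\ell}-1\geq\frac{\ell P}{c}\geq QP.
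$$
As $\lambda$ vanishes exactly where $P$ does, the polynomial map $H(\xi,\lambda)$ sends $B$ onto $\Tt$.

(iii) After an affine change of coordinates, $\Omega$ coincides with $\{x_d>0\}$ outside $\{\|x\|\leq R\}$. We may assume $\nu(x)=e_d$ for $\|x\|\geq2R$. Consider the open convex cone $\Gamma:=\{v_d>\|v'\|+\frac12\}$, which contains $e_d$. We claim that \emph{if $x\in\cl(\Omega)$, $s\geq0$, $\|(x,s)\|\geq20R$ and $v\in\Gamma$, then}
\begin{equation}\label{far}
\dist(x+sv,\R^d\setminus\Omega)\geq s/4.
\end{equation}
Suppose first $sv_d\geq4R$. As $x_d\geq-R$ and $\R^d\setminus\Omega\subset\{x_d\leq R\}$, the distance is at least $sv_d-2R\geq s/4$. If $sv_d<4R$, then $s<8R$, $\|sv\|<6R$ and $\|x\|>12R$, so $x_d\geq0$. In this case $x+sv$ is at distance $>5R$ from $\{\|x\|\leq R\}$ and at distance $\geq s/2$ from $\{x_d\leq0\}$. The claim follows.

Define $H_0$ on $\cl(\Omega)\times[0,+\infty)$ as $x+s\nu(x)$ for $s\leq s_0$, where $s_0<R$ is small, and as $x+se_d$ for $\|(x,s)\|\geq20R$. Both formulas agree on the overlap. As $\Omega$ is an absolute retract, $H_0$ extends continuously to the remaining points with values in $\Omega$. For some $0<\eta<\frac14$ we have $\dist(H_0(x,s),\R^d\setminus\Omega)\geq2\eta s$ when $\|(x,s)\|\leq20R$.

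Write $H_0=x+s\theta$ and extend $\theta$ continuously to $\R^{d+1}$, with value $e_d$ outside the ball of radius $20R$. Let $\Theta$ be given by Lemma \ref{cone}, at distance $<\eta$ from $\theta$ on this ball, and put $\Psi:=x+s\Theta$. Using \eqref{far} outside the ball, we obtain
$$
\dist(\Psi(x,s),\R^d\setminus\Omega)\geq\eta s\qquad\text{for all $x\in\cl(\Omega)$ and $s\geq0$.}
$$
Let $x$ vary in a compact set. For $s$ large, the last coordinate of $\Psi(x,s)$ is at least $x_d+s/2>R$, so $\Psi(x,s)\in\Omega$. For $s$ bounded, $\Psi$ is uniformly Lipschitz in $x$ and we compare with a nearest point of $\cl(\Omega)$ as in (i). Thus $\Psi$ is absorbing, and the map in Lemma \ref{absorb} is polynomial, as required.
\end{proof}

\section{Nash images as polynomial and regular images}\label{s6}

In this section we prove Theorem \ref{diff}. The first two parts follow quickly from the preceding sections. For the third one we have to turn a missing piece of the boundary of $\Omega$ into a half-space.

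\subsection{Proof of Theorem \ref{diff}(i) and (ii)}
If $\Ss$ is compact, then $\Tt=\cl(\Omega)$ in \eqref{T}. So (ii) follows from Proposition \ref{model}, with $\delta$ small, and Proposition \ref{cover}(ii).

To prove (i), let $p:=e_{n+1}$ and $\pi(z):=(z_1,\ldots,z_n)/(1-z_{n+1})$. Let $\jmath:\R^n\to\sph^n\setminus\{p\}$ be the inverse of the stereographic projection, so that $\pi\circ\jmath=\id$ and
$$
\|\jmath(x)-p\|^2=2(1-\jmath_{n+1}(x))=\frac{4}{1+\|x\|^2}.
$$
Apply Propositions \ref{model} and \ref{cover}(i) to the bounded set $\jmath(\Ss)$. We obtain an $\Sk$ diffeomorphism $\widehat{\Phi}=\id+\Delta$ of $\R^{n+1}$, with $\|D^\alpha\Delta(z)\|\leq\delta\|z-p\|^J$ for $|\alpha|\leq k$, such that $\widehat{\Phi}(\jmath(\Ss))$ is a regular image of $\R^{2d+1}$.

If $\delta$ is small in terms of $J$, then $1-z_{n+1}\geq(1+\|x\|^2)^{-1}$ on the segment that joins $\jmath(x)$ and $\widehat{\Phi}(\jmath(x))$. So $\Phi:=\pi\circ\widehat{\Phi}\circ\jmath$ is an $\Sk$ map and $\Phi(\Ss)$ is a regular image of $\R^{2d+1}$. Differentiating the identity
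$$
\Phi(x)-x=\int_0^1D\pi\big(\jmath(x)+s\Delta(\jmath(x))\big)\,\Delta(\jmath(x))\,ds,
$$
we get $\|D^\alpha(\Phi-\id)(x)\|\leq c_J\delta(1+\|x\|)^{\ell-J}$ for $|\alpha|\leq k$, where $\ell$ depends only on $k$ and $c_J$ does not depend on $\delta$. By \L ojasiewicz's inequality, a strictly positive continuous semialgebraic function on $\R^n$ is bounded below by a positive constant times a negative power of $1+\|x\|$. Choosing first $J$ and then $\delta$, we make $\Phi$ as close to the identity as desired. Once $\|D\Phi-\id\|\leq\frac12$, it is a diffeomorphism.\qed

\subsection{Clearing a way to infinity}
The zero set of the polynomial $t$ in Proposition \ref{model} may enclose $\Omega$. The next lemma removes its unwanted part.

\begin{lem}\label{escape}
Let $t$ be a polynomial on $\R^d$ without zeros in a closed ball $B_0$. Let $A'\subset W\subset\R^d$, with $A'$ compact and $W$ bounded and open. There are a polynomial map $\psi:\R^d\to\R^d$, arbitrarily $\Ck$ close to the identity on $A'$, and a factorization $t\circ\psi=b\,t_*$ into polynomials such that $b$ has no zeros in $A'$ and $t_*$ has no zeros in $B_0\cup(\R^d\setminus W)$.
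\end{lem}
\begin{proof}
There is a polynomial $\Lambda$ on $\R^d\times\R^d$ such that
$$
t(a+t(a)w)=t(a)\Lambda(a,w)\quad\text{and}\quad\Lambda(a,0)=1.
$$
Around a direction where the leading form of $t$ is not zero, choose an open convex cone $\Gamma_0$ with vertex $0$ and a point $a_0$ such that $t$ has no zeros in $a_0+\Gamma_0$. Changing the sign of $t$ if necessary, we assume $t>0$ there. Then $\Lambda>0$ on the open convex cone $\Gamma:=(a_0+\Gamma_0)\times\Gamma_0$.

Let $x_0$ be the center of $B_0$. Let $\chi:\R^d\to[0,1]$ be a smooth function with support in $W$ that equals $1$ near $A'$. On a ball that contains $\cl(W)\cup B_0$ in its interior define
$$
\theta(x):=\Big(x_0,\ \frac{\chi(x)(x-x_0)}{t(x_0)}\Big).
$$
Near the boundary of this ball $\theta=(x_0,0)$. Continue $\theta$ radially along a smooth path in $(\R^d\times\{0\})\cup\Gamma$ that ends at a point of $\Gamma$, and let it be constant from there on. Then $\Lambda\circ\theta$ has no zeros outside $W$. It has none in $B_0$ either, because $x_0+\chi(x)(x-x_0)\in B_0$ for $x\in B_0$.

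Let $\Theta=(a,w)$ be a close polynomial approximation of $\theta$ given by Lemma \ref{cone}. Then $\psi:=a+t(a)w$, $b:=t(a)$ and $t_*:=\Lambda\circ\Theta$ have the stated properties.
\end{proof}

\subsection{Proof of Theorem \ref{diff}(iii)}
After applying the Nash embedding $x\mapsto x/\sqrt{1+\|x\|^2}$, we may assume that $\Ss$ is bounded. We use the notation of Proposition \ref{model} and \eqref{T}, and we identify $\R^d\cup\{\infty\}$ with $\sph^d$.

\step{1}{Moving a missing face off $\{t=0\}$.}
Take a general point $x_1$ of the open subset of $\partial\Omega$ in Proposition \ref{model}(v). Near $x_1$ the sets $\partial\Omega$ and $\{t=0\}$ are the same smooth hypersurface. So a small closed ball $D$ centered at $x_1$ satisfies
\begin{equation}\label{D}
D\cap\{t=0\}=D\cap\partial\Omega\quad\text{and}\quad D\cap\Tt=D\cap\Omega.
\end{equation}
Push slightly in the direction of the inner normal at $x_1$, using an $\Sk$ bump function. This gives an $\Sk$ diffeomorphism $\iota_1$ of $\R^d$, supported in $\Int(D)$, such that $\iota_1(\Omega)\subset\Omega$ and $x_0:=\iota_1(x_1)\in\Omega$. Put $A:=\iota_1(\cl(\Omega))$ and let $B_0\subset\Omega\cap\Int(D)$ be a closed ball centered at $x_0$.

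\step{2}{Sending the face to infinity.}
The set $A$ is a compact contractible manifold with corners, so $\sph^d\setminus A$ is connected by Alexander duality. Choose in it a path from a point of $\Int(B_0)$ to $\infty$. Let $W$ be a bounded open semialgebraic neighborhood of $A$ whose closure misses this path. Apply Lemma \ref{escape} to a compact neighborhood $A'\subset W$ of $A$. We may assume that $\psi$ has near $A$ a Nash inverse $\psi^{-1}$ with values in $A'$, so close to the identity that
$$
\psi^{-1}(x_0)\in\Int(B_0)\quad\text{and}\quad\psi^{-1}(A\setminus D)\cap B_0=\varnothing.
$$

The points $\psi^{-1}(x_0)$ and $\infty$ lie in the same connected component of the open set $O:=\Int(B_0)\cup(\sph^d\setminus\cl(W))$, in which $t_*$ has no zeros. There is an $\Sk$ diffeomorphism $\iota_2$ of $\sph^d$, supported in $O$, that maps the germ of $\psi^{-1}(\iota_1(\Omega))$ at $\psi^{-1}(x_0)$ onto the germ of a half-space at $\infty$. Indeed, we first move the point to $\infty$ by finitely many small translations in charts, cut off by $\Sk$ bump functions. In the chart at $\infty$ given by inversion, the boundary is then, after a rotation, a graph $x_d=\gamma(x')$ with $\gamma(0)=0$ and $d_0\gamma=0$. We flatten it by $x\mapsto x-\chi(x/\veps)\gamma(x')e_d$, where $\chi$ is an $\Sk$ bump function equal to $1$ near $0$ and $\veps$ is small.

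Put $\iota:=\iota_2\circ\psi^{-1}\circ\iota_1:\cl(\Omega)\to\sph^d$. As $\iota(x_1)=\infty$ and $x_1\notin\Tt$, we have $\iota(\Tt)\subset\R^d$. By Proposition \ref{cover}(iii) applied to $\iota(\Omega)$, \emph{the set $\iota(\Tt)$ is a polynomial image of $\R^{2d+1}$}. By construction:
\begin{itemize}
\item[(a)] $\iota=\psi^{-1}$ on $\cl(\Omega)\setminus D$.
\item[(b)] For $x\in\cl(\Omega)\setminus\{x_1\}$ we have $t_*(\iota(x))=0$ if and only if $t(\iota_1(x))=0$. In that case $\iota(x)=\psi^{-1}(\iota_1(x))$.
\item[(c)] For $x\in\Tt$ we have $t_*(\iota(x))=0$ if and only if $t(x)=0$. In that case $x\notin D$.
\end{itemize}
Here (c) follows from (b) and \eqref{D}.

\step{3}{The polynomial model.}
As $t_*$ has no zeros outside $W$, \L ojasiewicz's inequality provides $\ell$ such that $u:=(1+\|x\|^2)^\ell t_*^K$ satisfies $|u(x)|\to\infty$ when $\|x\|\to\infty$. The polynomial map
$$
F^*:\R^d\to\R^n\times\R\times\R^d,\quad x\mapsto(F(\psi(x)),\,u(x),\,u(x)x)
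$$
is proper, and its restriction to $\{u\neq0\}$ is a Nash embedding. The set $\Ss^*:=F^*(\iota(\Tt))$ is a polynomial image of $\R^{2d+1}$.

By (c), both $\varphi$ and $F^*\circ\iota$ separate each point of $\Tt\setminus\{t=0\}$ from all other points of $\Tt$. By (a) and (c), $F^*\circ\iota=(\Phi\circ\varphi,0,0)$ on $\Tt\cap\{t=0\}$. So there is a unique bijection $\Xi:\Ss\to\Ss^*$ such that $\Xi\circ\varphi=F^*\circ\iota$ on $\Tt$.

\step{4}{The map $\Xi$ is an $\Sk$ diffeomorphism.}
Consider the open subsets $\Ss^\circ$ and
$$
\Ss_1:=\Ss\setminus\varphi(D\cap\cl(\Omega))=\Ss\setminus\varphi(D\cap\Tt)
$$
of $\Ss$. They cover $\Ss$ by \eqref{D}. It is enough to show that $\Xi$ maps each of them $\Sk$ diffeomorphically onto an open subset of $\Ss^*$.

The image $\Xi(\Ss^\circ)$ is the open subset of $\Ss^*$ where the middle coordinate is not zero. The restriction $\Xi|_{\Ss^\circ}$ is the composition of the Nash diffeomorphism $\varphi^{-1}:\Ss^\circ\to\Omega\setminus\{t=0\}$, the open $\Sk$ embedding $\iota$ and the Nash embedding $F^*|_{\{u\neq0\}}$. This settles the case of $\Ss^\circ$.

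Near $A$ the function $t_*\circ\psi^{-1}$ is the product of $t$ and a Nash function. By (a), there is therefore an $\Sk$ map $w$ on $\cl(\Omega)$ such that $F^*\circ\iota=(\Phi\circ\varphi,t^Kw)$ on $\cl(\Omega)\setminus D$. Proposition \ref{model}(iv) shows that $\Xi=(\Phi,\omega)$ on $\Ss_1$ for an $\Sk$ map $\omega$ on $\R^n$. The inverse of $\Xi|_{\Ss_1}$ is the projection onto $\R^n$ followed by $\Phi^{-1}$, which is also an $\Sk$ map.

It remains to see that $\Xi(\Ss_1)=\Ss^*\setminus F^*(\iota(D\cap\Tt))$ is open in $\Ss^*$. As $F^*$ is proper, $F^*(\iota(D\cap\cl(\Omega))\setminus\{\infty\})$ is closed. So we only need to check that $F^*(\iota(x))\notin\Ss^*$ for $x\in(D\cap\partial\Omega)\setminus\{x_1\}$. If $t_*(\iota(x))\neq0$, this holds because $x\notin\Tt$ and $F^*$ separates $\iota(x)$ from all other points. Otherwise, (b) and \eqref{D} give $\iota_1(x)\in D\cap\partial\Omega$, so $z:=\varphi(\iota_1(x))\notin\Ss$ and $F^*(\iota(x))=(\Phi(z),0,0)$. But the points of $\Ss^*$ with zero middle coordinate have their first component in $\Phi(\Ss)$. Thus $F^*(\iota(x))\notin\Ss^*$, as required.\qed

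\section{Welding connected semialgebraic sets}\label{s7}

A connected pure dimensional semialgebraic set may be reducible, and even an irreducible one need not be connected by analytic paths \cite[\S7]{fe2}. We show that a homeomorphism repairs both defects.

\begin{prop}\label{weld}
A connected pure dimensional semialgebraic set $\Ss$ of dimension $d\geq2$ is semialgebraically homeomorphic to a semialgebraic set connected by analytic paths.
\end{prop}
\begin{proof}
We divide the proof into four steps.

\step{1}{Triangulation.}
We may assume that $\Ss$ is a dense union of open simplices of a subcomplex ${\mathcal K}$ of a standard simplex $\Delta=\{x_v\geq0,\ \sum_vx_v=1\}$. All maximal simplices of ${\mathcal K}$ have dimension $d$ and their interiors lie in $\Ss$. After a barycentric subdivision, we may also assume that each open simplex contained in $\Ss$ has a vertex in $\Ss$. So two $d$-simplices that share a point of $\Ss$ share a vertex in $\Ss$. As $\Ss$ is connected, the $d$-simplices $\sigma_1,\ldots,\sigma_r$ can be ordered so that for each $j\geq2$ the simplex $\sigma_j$ shares a vertex $v_j\in\Ss$ with some $\sigma_{i(j)}$, where $i(j)<j$.

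On the truncated simplex $\Delta':=\Delta\cap\bigcap_v\{x_v\leq\frac23\}$ consider the rational map $\kappa:\Delta'\to\Delta$ whose coordinates are proportional to $x_v\prod_{w\neq v}(\frac23-x_w)$. The sum of these products is positive on $\Delta'$, so $\kappa$ has no poles there. It collapses the facet $\{x_v=\frac23\}$ to the vertex $v$. It maps the rest of $\Delta'$ bijectively onto the complement of the vertices, preserving each open face of $\Delta$. Indeed, the preimage of $y$ is given by $x_v=\frac23\cdot\frac{sy_v}{1+sy_v}$ for the unique $s>0$ with $\sum_vx_v=1$. Regard each $\sigma_j':=\sigma_j\cap\Delta'$ as a convex polytope in $\R^d$.

\step{2}{A tree of cells in $\R^d$.}
We place M\"obius images $P_j$ of the polytopes $\sigma_j'$ in $\R^d$, starting with $P_1:=\sigma_1'$. For $j\geq2$ choose a point $c_j$ in the relative interior of the facet of $P_{i(j)}$ that corresponds to $v_j$, and in no other previous cell. This is possible because $d\geq2$. The facet lies in a sphere or a hyperplane, so there is a small closed ball $B_j$ that meets $P_1\cup\cdots\cup P_{j-1}$ only at $c_j$.

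The facet of $\sigma_j'$ that corresponds to $v_j$ bounds a half-space that contains $\sigma_j'$. Choose a M\"obius transformation that maps this half-space, together with $\infty$, onto $B_j$ and an interior point of the facet to $c_j$. Let $P_j$ be the image of $\sigma_j'$.

Put $P:=\bigcup_jP_j$. The inverse transformations followed by $\kappa$ define a continuous semialgebraic surjection $\pi:P\to|{\mathcal K}|$, with $\pi(c_j)=v_j$. On each $P_j$ it is a rational map without poles. It maps $\Int(P_j)$ bijectively onto the interior of $\sigma_j$, and $\partial P_j$ onto $\partial\sigma_j$. The set $\Tt:=\pi^{-1}(\Ss)$ contains every $\Int(P_j)$ and every $c_j$. A short segment normal to $\partial B_j$ at $c_j$ is a bridge in $\Tt$ between $\Int(P_j)$ and $\Int(P_{i(j)})$. By Theorem \ref{fern}(ii), \emph{$\Tt$ is connected by analytic paths}.

\step{3}{There is a Nash map $F_0$ on $P$ that agrees with $\pi$ on $E:=\bigcup_j\partial P_j$.}

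Let $\tau$ be a facet of some $P_j$ and let $\{l=0\}$ be the sphere or hyperplane that contains it. The cells touch only at interior points of facets, so $\tau$ is open and closed in $P\cap\{l=0\}$. Choose a polynomial $q$ that is positive on $\tau$ and negative on the rest of $P\cap\{l=0\}$. Following Mostowski \cite{mo}, put $h_\tau:=\sqrt{q^2+l^2}-q$. This function is Nash near $P$ and its zero set in $P$ is $\tau$.

For each $x\in P$ there are a Nash function $a_x$ and a Nash map $b_x$ on $P$ such that $a_x(x)\neq0$ and $a_x\pi=b_x$ on $E$. To see this, let $h_x$ be the product of the $h_\tau$ over all facets $\tau$ that do not contain $x$. If $x=c_j$, then $\pi$ is constant on the two facets that contain $x$, and we take $(a_x,b_x):=(h_x,h_xv_j)$. Otherwise $x$ lies in a single cell $P_j$. Write $\pi|_{P_j}=b/a$ with $a,b$ polynomial and $a$ without zeros in $P_j$, and take $(a_x,b_x):=(h_xa,h_xb)$. Finitely many of the $a_x$ have no common zero in $P$, and with them we define $F_0:=\sum a_xb_x/\sum a_x^2$.

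\step{4}{Conclusion.}
Let $h:=\prod_\tau h_\tau$ and consider the Nash map $F(x):=(F_0(x),h(x),h(x)x)$ on $P$. It equals $(\pi,0,0)$ on $E$, and it separates each point of $P\setminus E$ from all other points of $P$. So $F$ and $\pi$ have the same fibers. As $P$ is compact, they induce a semialgebraic homeomorphism $|{\mathcal K}|\to F(P)$. It maps $\Ss$ onto $F(\Tt)$, which is connected by analytic paths because $\Tt$ is so and $F$ is Nash.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Proposition \ref{weld} and Theorem \ref{diff} give (i) $\Longrightarrow$ (ii) and (i) $\Longrightarrow$ (iii). Each of (ii) and (iii) implies (iv), because $\Bb_m$ is the image of the regular map $x\mapsto2x/(1+\|x\|^2)$. Finally, Nash images are connected and pure dimensional by Theorem \ref{fern}(i). The local dimension of a semialgebraic set is a topological invariant, so (iv) $\Longrightarrow$ (i).\qed

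\section{Consequences and sharpness}\label{s8}

\subsection{Proof of Corollary \ref{consq1}}
The open cone over the given polyhedron is connected, non-compact and pure dimensional of dimension $\geq2$. By Theorem \ref{main} it is semialgebraically homeomorphic to a polynomial image. The link of the vertex is invariant under semialgebraic homeomorphisms.\qed

\subsection{Proof of Corollary \ref{consq2}}
By \cite[Thm.A]{ak}, an arbitrarily small isotopy moves $M$ onto a Nash submanifold of $\R^n$ (see \cite{ba} for a recent stronger result). A connected Nash manifold is connected by analytic paths \cite[\S6]{fe2}, so Theorem \ref{diff}(ii) applies.\qed

\smallskip
We end by showing that the order of differentiability in Theorem \ref{diff}(i) and (ii) has to be finite.

\begin{example}\label{sharp}
\emph{No regular image of a Euclidean space is a compact orientable ${\mathcal C}^\infty$ submanifold of dimension $2$ and genus $\geq2$ without boundary.}

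Suppose that $M\subset\R^n$ is such an image. It is a Nash manifold and its Zariski closure $X$ is a unirational surface, so $X$ is rational over $\C$ by Castelnuovo's theorem. As in the proof of Artin--Mazur's theorem \cite[Thm.8.4.4]{bcr}, $M$ lifts diffeomorphically to an open subset of the smooth real locus of the normalization of $X$. Being compact and connected, it is a connected component of the real locus of a smooth projective model of $X$. By Comessatti's theorem \cite{co}, \cite[Ch.4]{ma}, an orientable component of the real locus of a smooth projective geometrically rational surface is a sphere or a torus. This is a contradiction.
\end{example}

\end{document}
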